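# Descent for metrizable modules without homotopy epimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Bassat and Kremnizer studied descent for metrizable ind-Banach modules along countable systems of homotopy epimorphisms, under flatness, transversality, acyclicity and conservativity hypotheses. We show that, for towers, derived descent holds without any of these hypotheses: the algebras may be noncommutative and the transition maps arbitrary. For towers of Fréchet algebras over any Banach ring, we prove that underived descent holds if and only if lim¹ of the algebras vanishes. The key step is a Mittag-Leffler theorem: this single vanishing forces lim¹ to vanish for every compatible system of metrizable modules. We also treat non-directed covers.

## 1. Introduction

### Previous results

Let $R$ be a Banach ring and $\mathrm{IB}=\mathrm{Ind}(\mathrm{Ban}_R)$. An object of $\mathrm{IB}$ is *metrizable* if it is an $\aleph_1$-filtered colimit of Banach modules. It is *Fréchet* if it is a countable limit of Banach modules. Fréchet modules are metrizable.

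The main theorem of Ben-Bassat and Kremnizer [BK, §7] concerns the category $\mathrm{Mod}^{RR}_F(A)$ of metrizable modules over a commutative algebra $A$ that are transverse to all metrizable homotopy epimorphisms $A\to B$. It asserts that
$$\mathrm{Mod}^{RR}_F(A)\simeq\lim_i\mathrm{Mod}^{RR}_F(A_i)$$
for a countable, conservative, lim-acyclic system of homotopy epimorphisms $A\to A_i$, with each $A_i$ flat over $R$ and in $\mathrm{Mod}^{RR}_F(A)$. The motivating case is a tower of Banach algebras whose transition maps are dense nuclear homotopy epimorphisms.

The explicit proof of effectivity in [BK] applies a lemma about lim-acyclic systems to a descent datum, whose acyclicity is not established. The introduction of [BK] leaves the Mittag-Leffler aspects open.

The other results I know are of three kinds.

* **Modules with finiteness conditions.** Descent along dense towers holds for coadmissible modules over Fréchet–Stein algebras [ST, §3] and for pseudocoherent sheaves on quasi-Stein spaces [KL, §2.6]. Bode [Bo] develops a derived bornological theory of coadmissible modules.
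* **Special covers.** Derived descent for all modules holds for finite covers by homotopy epimorphisms [BKK] and for étale covers of affinoids [KM]. Countable Stein covers are treated in [BKK]. Kelly and Mukherjee [KM] call the resulting statements "somewhat ad hoc" and use finite covers instead.
* **Mittag-Leffler theorems over fields.** Palamodov [Pa] characterized the vanishing of lim¹ for towers of Fréchet spaces. Bornological versions under nuclearity-type hypotheses on the system are in [BBK, §3.6] and [Bo, Theorem 3.43].

### Notation

Let $\mathcal P$ be the category of weighted $\ell^1$-modules over $R$. Let $\mathcal H\supset\mathrm{IB}$ be the abelian category of additive presheaves on $\mathcal P$, and $\mathcal D$ its derived ∞-category, which is also that of $\mathrm{IB}$. We use homological grading.

The symbol $\otimes$ denotes the **derived** tensor product, and $\otimes^0$ its $H_0$. Limits in $\mathcal D$ are written $\operatorname{Rlim}$. A tower in $\mathcal H$ is *acyclic* if its $\lim^1$ vanishes. Metrizability extends to $\mathcal H$ (see §2), and a complex is called metrizable if its homology objects are.

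For an associative algebra $A$ in $\mathcal D$, let $\mathcal D_m(A)$ be the ∞-category of metrizable left modules. Let $\mathcal D_m^+(A)$ consist of those that are homologically bounded below.

A *descent datum* for a diagram $A_\bullet$ of algebras under $A$ is an object of $\lim_i\mathcal D(A_i)$. For a tower, this is a sequence of modules $M_n$ with isomorphisms $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. Let $\mathrm{Desc}_m(A_\bullet)$ consist of the data with metrizable terms, and $\mathrm{Desc}_m^+(A_\bullet)$ of those whose terms also have a common lower bound. The functor
$$LM=(A_i\otimes_AM)_i$$
has the right adjoint $\Gamma M_\bullet=\operatorname{Rlim}M_i$.

When the algebras lie in $\mathrm{IB}$, there are two underived categories.

* $\mathrm{Tr}(A)$ consists of the metrizable $A$-modules $M\in\mathrm{IB}$ that are transverse to each $A_i$, meaning that $A_i\otimes_AM\in\mathrm{IB}$.
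* $\mathrm{Tr}(A_\bullet)$ consists of the descent data whose terms are metrizable and lie in $\mathrm{IB}$.

On these categories, base change is the ordinary completed tensor product. In the setting of [BK] they contain the $RR$-categories.

### Results

**Theorem 1.** *Let $(A_n)$ be any tower of connective metrizable associative algebras in $\mathcal D$, and let $A=\operatorname{Rlim}A_n$. Then*
$$L:\mathcal D_m^+(A)\longrightarrow\mathrm{Desc}_m^+(A_\bullet)$$
*is an equivalence. If the $A_n$ lie in $\mathrm{IB}$ and form an acyclic tower, then $\mathrm{Tr}(A)\to\mathrm{Tr}(A_\bullet)$ is fully faithful, and its essential image consists of the acyclic data.*

Every countable cofiltered poset has a cofinal tower, so such posets are covered as well.

For the next theorem, write each Fréchet module as the limit $X=\lim_jX^j$ of a tower of Banach modules and non-expanding maps. For $P\in\mathcal P$ and $f\in X(P)$, let $\|f\|_j$ be the operator norm of $P\to X^j$. Call a tower of $A_n$-modules $M_n\in\mathcal H$, with $A_{n+1}$-linear transition maps, *generated* if every map $A_n\otimes^0M_{n+1}\to M_n$ is an epimorphism.

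**Theorem 2.** *Let $(A_n)$ be a tower of associative algebras in $\mathrm{IB}$ whose underlying modules are Fréchet, and let $A=\lim A_n$. The following are equivalent.*

* **(a)** *The tower $(A_n)$ is acyclic.*
* **(b)** *For all $n,j$ there is $m\ge n$ with the following property. For all $k\ge m$, $P\in\mathcal P$, $f\in A_m(P)$ and $\varepsilon>0$, some $g\in A_k(P)$ satisfies $\|f-g\|_j<\varepsilon$ in $A_n(P)$.*
* **(c)** *Every generated tower of metrizable modules is acyclic.*
* **(d)** *$L$ is an equivalence from connective metrizable $A$-modules to connective metrizable descent data.*
* **(e)** *$L:\mathrm{Tr}(A)\to\mathrm{Tr}(A_\bullet)$ is an equivalence.*

*These conditions hold if the $A_n$ are Banach and the transition maps are nuclear with dense image.*

Condition (c) is a Cartan Theorem B with no finiteness, nuclearity, flatness or transversality assumption on the modules. It applies in particular to every metrizable descent datum for the ordinary completed tensor product.

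**Corollary 3.** *Assume the equivalent conditions of Theorem 2.*

1. *Let $(M_n)$ be a generated tower of metrizable modules, with limit $M$. Then $A_n\otimes_A^0M\to M_n$ is an epimorphism for every $n$. It is an isomorphism if all the maps $A_m\otimes^0_{A_{m+1}}M_{m+1}\to M_m$ are isomorphisms.*
2. *Every metrizable $A$-module $M\in\mathrm{IB}$ satisfies $M\cong\lim_n A_n\otimes_A^0M$.*
3. *Suppose the algebras are commutative, the maps $A\to A_n$ are homotopy epimorphisms, and $A_n\in\mathrm{Mod}^{RR}_F(A)$. Then $\mathrm{Mod}^{RR}_F(A)\simeq\lim\mathrm{Mod}^{RR}_F(A_n)$.*

Part 3 is the theorem of [BK] for Fréchet towers, now with effectivity proved and without flatness over $R$.

**Theorem 4.** *Let $A$ be a connective metrizable commutative algebra in $\mathcal D$, and $I$ a countable category with binary coproducts. Let $(A_v)_{v\in I}$ be a diagram of connective metrizable commutative $A$-algebras such that the natural maps $A_v\otimes_AA_w\to A_{v\sqcup w}$ are isomorphisms.*

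* **(α)** *Suppose each $A_v$ has finite Tor-dimension over $A$. Then every metrizable descent datum, bounded or not, is effective. The functor $\mathcal D_m(A)\to\mathrm{Desc}_m(A_\bullet)$ is an equivalence if and only if it is conservative.*
* **(β)** *Suppose $I$ is a poset with chains of bounded length. Then every object of $\mathrm{Desc}_m^+(A_\bullet)$ is effective. The functor $\mathcal D_m^+(A)\to\mathrm{Desc}_m^+(A_\bullet)$ is an equivalence if and only if $A\to\operatorname{Rlim}A_v$ is an isomorphism.*

The Čech diagram of any countable family of such algebras has this form, with $I$ a skeleton of the category of nonempty finite sets over the index set. Case (β) includes covers of bounded multiplicity by homotopy epimorphisms.

Theorems 1 and 2 are the main new results. Theorem 4 combines the lemmas of §2 with a standard cofinality argument. Section 7 shows why the statement and method of [BK] need some restriction on non-directed diagrams. I do not know whether (a) implies (c) for metrizable algebras that are not Fréchet.

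## 2. Metrizable complexes

Fix a universe so that $\mathrm{Ban}_R$ is small. After passing to equivalent norms, assume $\|rx\|\le|r|\,\|x\|$. All proofs also work in the non-archimedean category, with $c_0$-sums replacing $\ell^1$-sums.

We use the following standard facts; see [Sc, §§1.2, 2.1], [BK, §3] and [BKK, Chs. 3, 5].

* The category $\mathcal H$ is the left heart of $\mathrm{IB}$. The subcategory $\mathrm{IB}$ is reflective and closed under subobjects, limits and filtered colimits. Its strict epimorphisms are the maps that become epimorphisms in $\mathcal H$.
* Limits and colimits in $\mathcal H$ are computed on each $P\in\mathcal P$, and the objects of $\mathcal P$ are compact projective generators. Products and filtered colimits in $\mathcal D$ therefore commute with homology.
* The ∞-category $\mathcal D$ is presentably symmetric monoidal, and $\mathcal D_{\ge0}$ is closed under $\otimes$. For $P\in\mathcal P$, the functor $P\otimes-$ is t-exact and agrees with $P\widehat\otimes-$ on $\mathrm{IB}$. In general, $\widehat\otimes$ is the reflection of $\otimes^0$ into $\mathrm{IB}$.

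An object of $\mathcal H$ is *finitely presented* if it is the cokernel of a map in $\mathcal P$. Since $\mathrm{Ban}_R$ has kernels and every Banach module is a strict quotient of an object of $\mathcal P$, finitely presented objects have resolutions by objects of $\mathcal P$, and Banach modules are finitely presented.

Call $X\in\mathcal H$ *metrizable* if it is an $\aleph_1$-filtered colimit of finitely presented objects. For $X\in\mathrm{IB}$ this agrees with the earlier definition, because the reflector sends finitely presented objects to Banach modules.

For a sequence $(P_k)$ in $\mathcal P$ and positive weights $c=(c_k)$, put
$$P^c=\Big\{(p_k):\sum_k c_k\|p_k\|<\infty\Big\}\in\mathcal P.$$
Write $c\preceq c'$ if $c_k=O(c'_k)$. In that case there is a canonical map $P^{c'}\to P^c$. This preorder is $\aleph_1$-filtered, since weights $c^{(0)},c^{(1)},\dots$ are dominated by $c_k=\max_{n\le k}c_k^{(n)}$. Restriction to the summands gives a map
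$$\theta_X:\operatorname{colim}_cX(P^c)\longrightarrow\prod_kX(P_k).$$

**Lemma 2.1.** *An object $X\in\mathcal H$ is metrizable if and only if $\theta_X$ is bijective for every sequence $(P_k)$. Metrizable objects are closed under kernels, cokernels, extensions, countable products and $\aleph_1$-filtered colimits.*

*Proof.* Let $\mathcal M$ be the class of objects for which $\theta$ is always bijective. Both sides of $\theta_X$ are exact in $X$. Both commute with countable products and with $\aleph_1$-filtered colimits, since these two operations commute in abelian groups. So $\mathcal M$ has the stated closure properties.

Banach modules lie in $\mathcal M$. Indeed, maps $x_k:P_k\to X$ extend to $P^c$ once $c_k\ge\|x_k\|$, and the extension is unique by density. Hence $\mathcal M$ contains all metrizable objects.

Conversely, let $X\in\mathcal M$. It is the filtered colimit of the finitely presented objects over it. To see that this index category is $\aleph_1$-filtered, it suffices to find cocones for countable families of objects and for countable families of parallel arrows.

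Given objects $\operatorname{coker}(d_k:Q_k\to P_k)\to X$, extend the maps $P_k\to X$ to $x:P^c\to X$. For large $c'$, the $d_k$ define a map $d:Q^{c'}\to P^c$. The composite $xd$ vanishes on each summand, so it vanishes after enlarging $c'$. Then $\operatorname{coker}d\to X$ receives all the given objects.

Given arrows $f_k:F\to G$ over $X$, choose an epimorphism $P\to F$ with $P\in\mathcal P$. Since $G\in\mathcal M$, the maps $(f_k-f_0)|_P$ extend to some $g:P^c\to G$. After enlarging $c$, the composite of $g$ with $G\to X$ vanishes. Then $\operatorname{coker}g\to X$ coequalizes the $f_k$. ∎

Thus metrizable complexes form a stable subcategory of $\mathcal D$ closed under countable limits.

The next lemma is a derived form of the product theorem of [BK, §5], which builds on [Me].

**Lemma 2.2.** *Let $X\in\mathcal D$ be metrizable and bounded below.*

1. *If $Y$ is metrizable and bounded below, so is $X\otimes Y$.*
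2. *If $Y_0,Y_1,\ldots\in\mathcal D$ have a common lower bound, then $X\otimes\prod Y_k\cong\prod(X\otimes Y_k)$.*

*Proof.* We use the following dévissage. Let $\Phi:\mathcal D\to\mathcal D$ be an exact functor preserving $\mathcal D_{\ge0}$ and $\aleph_1$-filtered colimits. If $\Phi(P)$ is metrizable (respectively, zero) for every $P\in\mathcal P$, then so is $\Phi(X)$.

To see this, note that a map with sufficiently connective cofibre induces an isomorphism on a given $H_j\Phi$. Truncating resolutions therefore proves the claim for finitely presented $X$. Colimits give it for metrizable $X\in\mathcal H$, extensions for bounded $X$, and truncation for bounded-below $X$.

For (1), shift so that $Y$ is connective. Apply the dévissage first to $P\otimes-$, to see that $P\otimes Y$ is metrizable, and then to $-\otimes Y$.

For (2), shift so that all $Y_k$ are connective, and apply the dévissage to the cofibre of the comparison map. This reduces us to $X=P\in\mathcal P$.

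Suppose first that $Y_k=Q_k\in\mathcal P$. Then $\prod Q_k$ is the filtered union of the $Q^c$ as $c$ *decreases*, because maps $f_k:T\to Q_k$ define a map $T\to Q^c$ whenever $\sum c_k\|f_k\|<\infty$. Since $P\otimes Q^c=(P\otimes Q_\bullet)^c$, the claim holds in this case.

Products distribute over filtered colimits, so the claim also holds when each $Y_k$ is a direct sum of objects of $\mathcal P$. In general, represent the $Y_k$ by complexes of such sums. Both $P\otimes-$ and products are exact on $\mathcal H$, so they are computed termwise. ∎

**Realizations.** If $Z_\bullet$ is a simplicial object of $\mathcal D_{\ge b}$, its $p$-skeleton is a finite colimit of its terms and maps to $|Z_\bullet|$ with cofibre in $\mathcal D_{\ge b+p+1}$. This gives:

> $(*)$ For simplicial objects whose terms all have a common lower bound, realization preserves metrizability and commutes with countable products and with $\operatorname{Rlim}$ of towers.

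Recall that $N\otimes_AM$ is the realization of the bar construction $N\otimes A^{\otimes\bullet}\otimes M$ [HA, §4.4.2]. Lemma 2.2 and $(*)$ therefore give the following.

**Lemma 2.3.** *Let $A$ be connective and metrizable, and let $N$ be a bounded-below metrizable right $A$-module. Then $N\otimes_A-$ sends $\mathcal D_m^+(A)$ to metrizable complexes. It commutes with countable products of modules having a common lower bound.* ∎

## 3. Proof of Theorem 1

The main observation is that one can pass to the limit in the algebra and in both modules at once.

**Proposition 3.1.** *Let $A_n$ and $A$ be as in Theorem 1. Let $(N_n)$ and $(M_n)$ be towers of metrizable right and left $A_n$-modules with a common lower bound. They need not be descent data. Then the natural map*
$$(\operatorname{Rlim}N_n)\otimes_A(\operatorname{Rlim}M_n)\longrightarrow\operatorname{Rlim}(N_n\otimes_{A_n}M_n)$$
*is an isomorphism.*

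*Proof.* Let $(X_n)$ and $(Y_n)$ be towers of metrizable complexes with a common lower bound. The derived limit of a tower is the fibre of a map between two countable products. It is therefore metrizable, and its lower bound drops by at most one. Applying Lemma 2.2 twice, and then cofinality of the diagonal, gives
$$(\operatorname{Rlim}X_n)\otimes(\operatorname{Rlim}Y_m)\cong\operatorname{Rlim}_{n,m}(X_n\otimes Y_m)\cong\operatorname{Rlim}_n(X_n\otimes Y_n).\tag{1}$$

Put $N=\operatorname{Rlim}N_n$ and $M=\operatorname{Rlim}M_n$. By (1) and induction, the natural map of simplicial objects
$$N\otimes A^{\otimes\bullet}\otimes M\longrightarrow\operatorname{Rlim}_n\big(N_n\otimes A_n^{\otimes\bullet}\otimes M_n\big)$$
is an isomorphism in each simplicial degree. Since the $A_n$ are connective, the objects $N_n\otimes A_n^{\otimes p}\otimes M_n$ have a lower bound independent of $n$ and $p$. Now apply $(*)$. ∎

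*Proof of Theorem 1.* Let $M_\bullet\in\mathrm{Desc}_m^+(A_\bullet)$. Then $\Gamma M_\bullet\in\mathcal D_m^+(A)$. Fix $n$, and apply Proposition 3.1 over the indices $m\ge n$ to the constant tower $N_m=A_n$. This gives
$$A_n\otimes_A\Gamma M_\bullet\cong\operatorname{Rlim}_{m\ge n}(A_n\otimes_{A_m}M_m)\cong M_n,$$
since the last tower is constant. So the counit is an isomorphism.

Now let $M\in\mathcal D_m^+(A)$. The algebra $A$ need not be connective, but (1) shows that
$$A^{\otimes p}\cong\operatorname{Rlim}A_n^{\otimes p}\in\mathcal D_{\ge-1}\qquad\text{for every }p.$$
Hence the objects $A_n\otimes A^{\otimes p}\otimes M$ are metrizable, with a lower bound independent of $n$ and $p$. By $(*)$, $LM$ lies in $\mathrm{Desc}_m^+(A_\bullet)$. By $(*)$ and Lemma 2.2,
$$\operatorname{Rlim}_n(A_n\otimes_AM)\cong\big|\operatorname{Rlim}_n(A_n\otimes A^{\otimes\bullet}\otimes M)\big|\cong|A\otimes A^{\otimes\bullet}\otimes M|\cong M.$$
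So the unit is an isomorphism.

Finally, let $M_\bullet\in\mathrm{Tr}(A_\bullet)$. The only homology objects of $\Gamma M_\bullet$ are $H_0=\lim M_n\in\mathrm{IB}$ and $H_{-1}=\lim^1M_n$. This proves the last assertion. ∎

## 4. The Mittag-Leffler theorem

We suppress transition maps from the notation. The first lemma is the classical successive approximation argument, arranged so that the groups $F_n$ need no topology.

**Lemma 4.1.** *Let $\varphi:G_\bullet\to F_\bullet$ be a map of towers of abelian groups. Suppose each $G_n$ is complete and Hausdorff for an increasing sequence of seminorms, and the transition maps of $G_\bullet$ are continuous. Suppose that for every $n$ and every neighbourhood $U$ of $0$ in $G_n$, there is $m\ge n$ such that*
$$\operatorname{im}(F_m\to F_n)\subset\operatorname{im}(F_k\to F_n)+\varphi(U)\qquad\text{for all }k\ge m.$$
*Then $\lim^1F_n=0$.*

*Proof.* Choose neighbourhoods $U_n\subset G_n$ of $0$ whose images in $G_l$ have $j$-th seminorm at most $2^{-n}$ for all $l,j\le n$. Choose corresponding indices $m(n)\ge n$, strictly increasing in $n$.

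Given $x_n\in F_n$, we must solve $y_n-y_{n+1}=x_n$. Put
$$x'_n=\sum_{m(n)\le l<m(n+1)}x_l\in F_{m(n)},\qquad w_n=\sum_{n\le l<m(n)}x_l\in F_n.$$
Then $w_n-w_{n+1}=x_n-x'_n$ in $F_n$.

Starting from $z_0=0$, choose inductively $z_{n+1}\in F_{m(n+1)}$ and $u_n\in U_n$ such that
$$x'_n+z_n=z_{n+1}+\varphi(u_n)\quad\text{in }F_n.$$
The series $s_n=\sum_{l\ge n}u_l$ converges in $G_n$, and $s_n-s_{n+1}=u_n$. So $y_n=w_n+\varphi(s_n)-z_n$ is a solution. ∎

If $X$ is Fréchet, the group $X(P)=\lim_j\operatorname{Hom}(P,X^j)$ is complete and Hausdorff for the seminorms $\|\cdot\|_j$.

Every morphism $u:X\to Y$ of Fréchet modules induces a continuous map $X(P)\to Y(P)$. Indeed, if $f_k\to0$ in $X(P)$, a diagonal argument gives positive $c_k\to0$ with $\|f_k\|_j=O(c_k)$ for every $j$. The $f_k$ then assemble to some $f\in X(P^c)$, and $\|uf_k\|_j\le c_k\|uf\|_j\to0$.

The next lemma is a version of Palamodov's criterion [Pa]. Over a general Banach ring one cannot rescale vectors, so we rescale the test object instead.

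**Lemma 4.2.** *A tower $(X_n)$ of Fréchet modules is acyclic if and only if it satisfies condition (b) of Theorem 2, with $X$ in place of $A$.*

*Proof.* If (b) holds, apply Lemma 4.1 to $F_n=G_n=X_n(P)$ for each $P\in\mathcal P$.

Conversely, suppose the tower is acyclic and (b) fails for some $n,j$. For each $m\ge n$ there are then $k_m>m$, $P_m\in\mathcal P$, $f_m\in X_m(P_m)$ and $\varepsilon_m>0$ such that
$$\|f_m-g\|_j\ge\varepsilon_m\ \text{ in }X_n(P_m)\qquad\text{for all }g\in X_{k_m}(P_m).$$
Form $P^c$ with $c_m=\varepsilon_m/(m+1)$. Let $\iota_m$ and $\mathrm{pr}_m$ be its inclusions and projections, so that $\|\iota_m\|\le c_m$.

By acyclicity there are $y_l\in X_l(P^c)$ with $y_l-y_{l+1}=f_l\,\mathrm{pr}_l$ for $l\ge n$. Sum over $n\le l<k_m$ and compose with $\iota_m$. This gives $f_m+y_{k_m}\iota_m=y_n\iota_m$ in $X_n(P_m)$. Hence
$$\varepsilon_m\le\|y_n\iota_m\|_j\le\|y_n\|_j\,\varepsilon_m/(m+1),$$
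which is false for large $m$. ∎

**Proposition 4.3.** *Let $(A_n)$ be an acyclic tower of Fréchet algebras. Then every generated tower $(M_n)$ of metrizable modules is acyclic.*

*Proof.* Fix $P\in\mathcal P$ and elements $x_n\in M_n(P)$. We construct a subtower $F_n\subset M_n(P)$ that contains the $x_n$ and has $\lim^1F_n=0$. This suffices.

*Step 1: generators.* We construct $P_n\in\mathcal P$ and maps
$$e_n:P_n\to M_n,\qquad T_n:P_n\to A_n\otimes P_{n+1}$$
such that $x_n$ factors through $e_n$, and $e_n$ equals the composite
$$P_n\xrightarrow{T_n}A_n\otimes P_{n+1}\xrightarrow{1\otimes e_{n+1}}A_n\otimes^0M_{n+1}\longrightarrow M_n.\tag{2}$$

Start with $P_0=P$ and $e_0=x_0$. Given $e_n$, choose an epimorphism $\bigoplus_\alpha Q_\alpha\to M_{n+1}$ with $Q_\alpha\in\mathcal P$. Since the tower is generated, $\bigoplus_\alpha A_n\otimes Q_\alpha\to M_n$ is an epimorphism. As $P_n$ is compact projective, $e_n$ lifts to a finite subsum. Let $P_{n+1}$ be the sum of these finitely many $Q_\alpha$ and one copy of $P$, the latter mapping to $M_{n+1}$ by $x_{n+1}$.

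*Step 2: a tower of free modules.* For a weight $c$, let $V_n\subset P^c$ be the weighted sum of the $P_m$ with $m\ge n$. Since $M_n$ is metrizable, surjectivity of $\theta_{M_n}$ shows that, for large $c$, the maps $P_m\to M_m\to M_n$ extend to a map $v_n:V_n\to M_n$.

The restriction of $v_n$ to $V_{n+1}$ and the composite $V_{n+1}\xrightarrow{v_{n+1}}M_{n+1}\to M_n$ agree on every summand. By injectivity of $\theta_{M_n}$, they agree after enlarging $c$. There are only countably many conditions, so one weight $c$ works for all $n$. Fix it.

The $A_n$-linear extensions of the $v_n$ now form a map of towers $A_n\otimes V_n\to M_n$. Put
$$G_n=(A_n\otimes V_n)(P),\qquad\varphi_n:G_n\to M_n(P),\qquad F_n=\operatorname{im}\varphi_n.$$
Then $x_n\in F_n$.

For $V\in\mathcal P$, the functor $V\otimes-$ is exact on $\mathcal H$ and commutes with countable products. So $A_n\otimes V=\lim_j(A_n^j\widehat\otimes V)$ is Fréchet. We use the seminorms of this presentation. The groups $G_n$ are then complete, with continuous transition maps.

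*Step 3: moving to a tail.* We claim that
$$F_m=\varphi_m\big((A_m\otimes V_k)(P)\big)\qquad\text{for all }k\ge m.\tag{3}$$
For $l\ge m$ we have $V_l=P_l\oplus V_{l+1}$. Define an $A_m$-linear map $A_m\otimes V_l\to A_m\otimes V_{l+1}$ by the base change of $T_l$ on the first summand and the identity on the second. By (2), it commutes with the maps to $M_m$. Composing these maps for $m\le l<k$ proves (3).

*Step 4: approximating the coefficients.* The tower $(A_n\otimes V_0)_n$ is acyclic, since its $\lim^1$ is $(\lim^1A_n)\otimes V_0$. Given $n$ and $j$, choose $m$ for this tower by Lemma 4.2.

Let $k\ge m$, $\varepsilon>0$ and $x\in F_m$. By (3), write $x=\varphi_m(f)$ with $f\in(A_m\otimes V_k)(P)$. There is $g\in(A_k\otimes V_0)(P)$ with $\|f-g\|_j<\varepsilon$ in $(A_n\otimes V_0)(P)$.

The projection $V_0\to V_k$ is non-expanding and fixes $f$. Applying it to $g$, we may assume that $g\in(A_k\otimes V_k)(P)=G_k$. Then, in $F_n$,
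$$x=\varphi_k(g)+\varphi_n(f-g),\qquad\text{with }\|f-g\|_j<\varepsilon\text{ in }G_n.$$
Lemma 4.1 now gives $\lim^1F_n=0$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Lemma 4.2 gives (a)⇔(b), and Proposition 4.3 gives (a)⇒(c).

**(c)⇒(d).** Taking $M_n=A_n$ in (c) shows that $A=\operatorname{Rlim}A_n$, so Theorem 1 applies. The functor $L$ preserves connectivity. If $M_\bullet$ is a connective metrizable descent datum, the tower $(H_0M_n)$ is generated. Hence $H_{-1}\Gamma M_\bullet=\lim^1H_0M_n=0$, so $\Gamma$ also preserves connectivity.

**(d)⇒(e).** The inverse of the equivalence in (d) is its right adjoint $\tau_{\ge0}\Gamma$. This sends $M_\bullet\in\mathrm{Tr}(A_\bullet)$ to $\lim M_n$, which lies in $\mathrm{IB}$ and hence in $\mathrm{Tr}(A)$.

**(e)⇒(a).** Let $P\in\mathcal P$ and $\xi=(\xi_n)\in\prod A_n(P)$. Let $\tilde\xi_n:A_n\otimes P\to A_n$ be the $A_n$-linear extension of $\xi_n$. Glue the modules $E_n=A_n\oplus(A_n\otimes P)$ by the automorphisms
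$$(a,z)\mapsto(a+\tilde\xi_n(z),z).$$
This gives an object of $\mathrm{Tr}(A_\bullet)$ and an exact sequence of towers
$$0\to A_\bullet\to E_\bullet\to A_\bullet\otimes P\to0.$$
Its connecting map $\delta:A\otimes P\to\lim^1A_n$ sends the tautological element of $(A\otimes P)(P)$ to $\pm[\xi]$.

By (e), $E_\bullet\cong LE$ for some $E\in\mathrm{Tr}(A)$. The modules $A\otimes Q$ with $Q\in\mathcal P$ lie in $\mathrm{Tr}(A)$, so full faithfulness gives $E(Q)=\lim E_n(Q)$. Thus $E=\lim E_n$, and there is an exact sequence
$$0\to A\to E\to J\to0,\qquad J=\ker\delta\subset A\otimes P.$$
The module $J$ is metrizable, and it lies in $\mathrm{IB}$ as a subobject of $A\otimes P$.

Applying $L$ identifies $LJ$ with the cofibre of $A_\bullet\to E_\bullet$. So $J\in\mathrm{Tr}(A)$, and $LJ\to L(A\otimes P)$ is an isomorphism. By (e), $J=A\otimes P$. Hence $\delta=0$ and $[\xi]=0$.

**Dense nuclear towers.** A nuclear map $A_{n+1}\to A_n$ is an operator-norm limit of finite sums $\sum_s\alpha_s(\cdot)w_s$, with $\alpha_s\in A_{n+1}^\vee$ and $w_s\in A_n$. For any $k\ge n+1$, density lets us approximate each $w_s$ by the image of an element of $A_k$. So there are bounded linear maps $h:A_{n+1}\to A_k$ whose composites to $A_n$ approximate the transition map arbitrarily well in operator norm. Taking $m=n+1$ and $g=hf$ gives (b). ∎

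*Proof of Corollary 3.* **(1)** By (c), $M=\operatorname{Rlim}M_m$. Proposition 3.1 gives $A_n\otimes_AM=\operatorname{Rlim}_{m\ge n}Y_m$, where $Y_m=A_n\otimes_{A_m}M_m$. We therefore have the Milnor sequence
$$0\to{\lim}^1H_1Y_m\to A_n\otimes_A^0M\to\lim H_0Y_m\to0.$$
The fibre of $A_m\otimes_{A_{m+1}}M_{m+1}\to M_m$ is connective, hence so is that of $Y_{m+1}\to Y_m$. Thus $(H_0Y_m)$ is a tower of epimorphisms, and its limit surjects onto $H_0Y_n=M_n$.

Under the additional hypothesis, these fibres lie in $\mathcal D_{\ge1}$. Then $(H_0Y_m)$ is constant and $(H_1Y_m)$ is a tower of epimorphisms. The Milnor sequence gives the isomorphism.

**(2)** Put $K_n=H_1(A_n\otimes_AM)$. Theorem 1 gives an exact sequence
$$0\to{\lim}^1K_n\to M\to\lim A_n\otimes^0_AM\to0.$$
We must show that the induced map $\psi:\prod K_n\to M$ is zero. It vanishes on each factor, since finitely supported sequences are coboundaries.

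Let $t=(t_n)\in\prod K_n(P)$, and form $P^c$ from copies of $P$ with $c_n=2^{-n}$. Then $t$ is the composite of the diagonal $P\to P^c$ with $\tilde t=(t_n\mathrm{pr}_n)_n$. The map $\psi\tilde t:P^c\to M$ vanishes on each summand. Since $M$ is an $\aleph_1$-filtered colimit of Banach modules, $\psi\tilde t$ factors through a map to a Banach module that also vanishes on each summand. That map is zero by density, so $\psi t=0$.

**(3)** The maps $A_{n+1}\to A_n$ are also homotopy epimorphisms, so the two categories are full subcategories of $\mathrm{Tr}(A)$ and $\mathrm{Tr}(A_\bullet)$. By (e), it suffices to show that $M\in\mathrm{Tr}(A)$ is an $RR$-module exactly when every $M_n=A_n\otimes_AM$ is one. The forward implication holds because homotopy epimorphisms compose.

Conversely, let $A\to B$ be a metrizable homotopy epimorphism. By hypothesis $B_n=A_n\otimes_AB$ lies in $\mathrm{IB}$, and $A_n\to B_n$ is a metrizable homotopy epimorphism. Therefore
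$$A_n\otimes_A(B\otimes_AM)=B_n\otimes_{A_n}M_n\in\mathrm{IB}.$$
By (d) and (e), the connective metrizable module $B\otimes_AM$ lies in $\mathrm{IB}$. ∎

## 6. Proof of Theorem 4

We first check that $L$ and $\Gamma$ preserve the stated categories, and that $A_v\otimes_A-$ commutes with $\operatorname{Rlim}_I$ on the relevant diagrams.

In case (α), there is $d$, depending on $v$, such that $A_v\otimes_A-$ sends $\mathcal D(A)_{\le0}$ into $\mathcal D_{\le d}$. Hence
$$H_j(A_v\otimes_AM)=H_j(A_v\otimes_A\tau_{\ge j-d}M).$$
Truncation commutes with products. By Lemma 2.3, $A_v\otimes_A-$ therefore preserves metrizability and all countable products. Being exact, it preserves all countable limits [HTT, §4.4.3]. The functor $\Gamma$ preserves metrizability by Lemma 2.1.

In case (β), the nerve of $I$ is finite-dimensional. So $\operatorname{Rlim}_I$ is built by finitely many fibres from countable products of terms of the diagram. It thus sends diagrams with a common lower bound to bounded-below objects, and Lemmas 2.1 and 2.3 give the remaining claims.

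Now let $M_\bullet$ be a descent datum in the relevant category. We have $A_v\otimes_AM_w\cong M_{v\sqcup w}$, naturally in $w$. The functor $I\to I_{v/}$ given by $w\mapsto v\sqcup w$ is a left adjoint, so it is cofinal for limits. The category $I_{v/}$ has initial object $v$. The counit is therefore the composite of isomorphisms
$$A_v\otimes_A\operatorname{Rlim}_wM_w\cong\operatorname{Rlim}_wM_{v\sqcup w}\cong M_v.$$
This proves effectivity.

By the triangle identity, $L$ sends the unit to an isomorphism. So $L$ is an equivalence exactly when it is conservative, which proves (α). In case (β), Lemma 2.3 identifies the unit with $M\to(\operatorname{Rlim}A_v)\otimes_AM$, which gives the stated criterion. ∎

## 7. Examples and sharpness

**Towers that are not homotopy epimorphisms.** Every tower of strict epimorphisms of Fréchet algebras is acyclic, so Theorem 2 applies. An example is $R[x]/(x^n)$, which the theorem of [BK] does not cover.

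**Towers that are not nuclear.** The section of [BK] on the Fargues–Fontaine curve uses the Banach rings
$$B_r=\Big\{\sum_{q\in\mathbb Q_{\ge0}}a_qx^q:\ a_q\in\mathbb Z,\ \sum|a_q|r^q<\infty\Big\}.$$
Let $r_n$ increase strictly to $1$. Truncation to exponents $q\le N$ is a bounded map $B_{r_{n+1}}\to B_{r_k}$. It approximates the restriction to $B_{r_n}$ within $(r_n/r_{n+1})^N$. So (b) holds, and all conclusions of Theorem 2 hold for $\lim B_{r_n}$.

It is conjectured in [BK] that the restrictions $B_r\to B_s$ are nuclear for $s<r<1$. They are not. A nuclear map is a norm limit of maps factoring through finite free $\mathbb Z$-modules, so it sends bounded sets to totally bounded sets. But the monomials $x^q$ with $0\le q\le1$ are bounded in $B_r$ and have mutual distance at least $2s$ in $B_s$.

**Density alone is not enough.** Over $\mathbb C$, let $A_n$ be the unitization of $\ell^1(\mathbb Z_{\ge1}^2,w_n)$ with pointwise multiplication, where $w_n(i,l)=l$ for $i\le n$ and $w_n(i,l)=1$ otherwise. These are the classical Köthe–Grothendieck weights, and the transition maps are dense.

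The basis vectors $e_{m+1,l}$ have norm $1$ in $A_m$. Any approximation to $e_{m+1,l}$ within $1/2$ in $A_0$ has norm at least $l/2$ in $A_{m+1}$. So (b) fails, and by Theorem 2 descent in the form (e) fails too.

**Metrizability of the modules cannot be dropped.** Let $R\ne0$, $A_n=R^n$ and $A=\prod_{\mathbb N}R$. The inclusion $\bigoplus_{\mathbb N}R\to A$ is not an isomorphism, but becomes one over every $A_n$.

**Non-directed diagrams need hypotheses.** Take two incomparable indices and $A=A_1=A_2=R\neq0$. This satisfies the hypotheses of the theorem of [BK] as stated for arbitrary posets, but $(M_1,M_2)\mapsto M_1\times M_2$ is not an equivalence. The coproduct condition in Theorem 4 excludes this example.

The interchange of tensor products with acyclic limits used in [BK, §7] can also fail for infinite Čech diagrams. Let $A$ be the $\ell^1$-completion of $R[x_1,x_2,\dots]$. For nonempty finite $w\subset\mathbb Z_{\ge1}$, put $E_w=A[x_i^{-1}:i\in w]$, formed as a filtered colimit in $\mathrm{IB}$.

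The fibre of $A\to\operatorname{Rlim}_{w\subset\{1,\dots,n\}}E_w$ is the colimit over $k$ of the Koszul complexes of the regular sequences $x_1^k,\dots,x_n^k$. It is concentrated in degree $-n$. Passing to the limit in $n$ gives $\operatorname{Rlim}_wE_w=A$. Yet the Banach $A$-module $R$, on which every $x_i$ acts by zero, satisfies $R\otimes_AE_w=0$ for all $w$. Hypotheses (α) and (β) are what justify the corresponding interchange in §6.

## References

* [BBK] F. Bambozzi, O. Ben-Bassat, K. Kremnizer, *Stein domains in Banach algebraic geometry*, J. Funct. Anal. 274 (2018); arXiv:1511.09045.
* [BK] O. Ben-Bassat, K. Kremnizer, *Fréchet modules and descent*, Theory Appl. Categ. 39 (2023); arXiv:2002.11608.
* [BKK] O. Ben-Bassat, J. Kelly, K. Kremnizer, *A perspective on the foundations of derived analytic geometry*, arXiv:2405.07936.
* [Bo] A. Bode, *Six operations for D-cap-modules on rigid analytic spaces*, arXiv:2110.09398.
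* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [KL] K. Kedlaya, R. Liu, *Relative p-adic Hodge theory, II: Imperfect period rings*, arXiv:1602.06899.
* [KM] J. Kelly, D. Mukherjee, *Localising invariants in derived bornological geometry*, arXiv:2505.15750.
* [Me] R. Meyer, *Local and Analytic Cyclic Homology*, European Mathematical Society, 2007.
* [Pa] V. P. Palamodov, *Homological methods in the theory of locally convex spaces*, Russian Math. Surveys 26 (1971).
* [Sc] J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. Fr. 76 (1999).
* [ST] P. Schneider, J. Teitelbaum, *Algebras of p-adic distributions and admissible representations*, Invent. Math. 153 (2003); arXiv:math/0206056.
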